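\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\emp}{\langle\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\KP}{\textup{KP}}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Polish metric space of uncountable Scott rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Polish metric space, in fact a computable and locally compact subset of Hilbert space, whose Scott rank is $\w_1$. This answers a question of Fokina, Friedman, Koerwien and Nies. We also give a contractible example, and computable spaces of countable Scott rank above any given $\Delta^1_2$ ordinal.
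\end{abstract}

\maketitle

\section{Introduction}

Doucha (\cite{Dou14}, as corrected in \cite{Dou17}) established the following bound for complete separable metric spaces.

\begin{theorem}\label{thm_Doucha}
The Scott rank of a Polish metric space is at most $\w_1$.
\end{theorem}

The rank in Theorem \ref{thm_Doucha} is the classical one. A metric space $X$ is regarded as a structure with a binary relation $d(x,y)<q$ for each positive rational $q$. For tuples $\bar a$ and $\bar b$ from $X$ of equal length, $\bar a\equiv_0\bar b$ means that $d(a_i,a_j)=d(b_i,b_j)$ for all $i$ and $j$. For $\alpha>0$, $\bar a\equiv_\alpha\bar b$ means that $\bar a\equiv_0\bar b$, and that for all $\beta<\alpha$ and $c\in X$ there are $c',c''\in X$ with $\bar ac\equiv_\beta\bar bc'$ and $\bar ac''\equiv_\beta\bar bc$. The rank $r(\bar a)$ is the least $\alpha$ such that, for every $\bar b$, $\bar a\equiv_\alpha\bar b$ implies $\bar a\equiv_\beta\bar b$ for all $\beta$. The \emph{Scott rank} of $X$ is
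\[ \SR(X)=\sup\{r(\bar a)+1 : \bar a\in X^{<\w}\}. \]
The usual variations on this definition do not affect the theorems below.

A countable structure has countable Scott rank. A Polish metric space may have continuum many points, but it is determined by any countable dense subset. Fokina, Friedman, Koerwien and Nies \cite{FFKN} asked whether the Scott rank of every Polish metric space is countable. They showed that compact spaces have countable rank, and that discrete ultrametric spaces can have arbitrarily large countable rank. Chan \cite{Cha21} gave a positive answer for rigid spaces and for proper spaces, those in which closed balls are compact. In these cases he recovered Nadel's bound \cite{Nad74}: the rank is at most $\w_1^M+1$, where $M$ codes a countable dense subspace. Ben Yaacov, Doucha, Nies and Tsankov \cite{BDNT} developed a different Scott analysis, based on continuous logic, whose ranks are countable for all Polish structures. As far as we know, the question for the classical rank has remained open. We show that the answer is negative, so that Theorem \ref{thm_Doucha} is optimal.

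\begin{theorem}\label{thm_main}
There is a Polish metric space of Scott rank $\w_1$. It can be taken to be computable, and to be a closed, bounded, locally compact subset of $\ell^2$.
\end{theorem}

Here a space is \emph{computable} if it has a dense sequence whose mutual distances are uniformly computable reals. The example is topologically simple: it is the disjoint sum of a Cantor set and a countable discrete set. In particular, ``proper'' cannot be weakened to ``locally compact'' in Chan's theorem. The construction has a feature in common with the proof, by Greenberg, Montalb\'an and Slaman \cite{GMS}, that the non-hyperarithmetic degrees form a degree spectrum. We explain the connection in Subsection \ref{subsec_discussion}.

In Section \ref{sec_connected} we obtain a contractible space of Scott rank $\w_1$ (Theorem \ref{thm_connected}), and observe that no example can be both connected and locally compact. In Section \ref{sec_countable} we show that Nadel's bound fails even for spaces whose rank is countable. The countable ranks of computable, locally compact spaces go beyond every $\Delta^1_2$ ordinal, and the property of having countable rank is $\Sigma^1_2$-hard (Theorem \ref{thm_countable}).

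We leave two questions open. The first is whether a separable Banach space can have uncountable Scott rank. Our argument needs each point to carry only a limited part of the information about an isometry, and this is lost when one is allowed to form infinite linear combinations. The second is whether the Scott rank of a computable Polish metric space, when countable, must be a $\Delta^1_2$ ordinal.

\section{Uncountable Scott rank}

This section contains the proof of Theorem \ref{thm_main}.

\subsection{Discussion}\label{subsec_discussion}

For every countable $\alpha$ we need two tuples which are $\equiv_\alpha$-equivalent but are not matched by an isometry. For a single $\alpha$, such a pair can be made from a well-founded tree of large rank. We would like to put all of these components into one space, but a separable space has no room for $\aleph_1$ many separated pieces. We could instead let the components vary continuously with the tree. However, the set of well-founded trees is not analytic, so it cannot be the set of indices of a complete separable space.

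A lightface form of this obstacle is overcome in \cite{GMS}. There one component is needed for each computable ordinal, and the set of notations is $\Pi^1_1$. The solution is to use a larger, computable set of indices, which includes ill-founded notations. The components are built from pairs of structures that are distinct but hard to tell apart at a well-founded index, and isomorphic at an ill-founded one. The surplus components are therefore harmless. Similarly, our construction has the compact space of all trees as the set of indices. Each tree $T$ contributes a pair of tuples. If $T$ is well-founded, the pair is hard to tell apart in proportion to the rank of $T$. If $T$ is ill-founded, the pair is matched by an isometry.

The new difficulty is that nearby components must overlap. A move in the back-and-forth game may be a point of another component, and the reply to that single point may involve infinitely many decisions. If infinitely many of them concerned the component of $T$, we would have to produce a path through $T$. We arrange the components along the branches of the binary tree, so that any two of them share only finitely many levels. The conditions that tie the levels of a component to its tree are not imposed on all isometries. They are imposed only on those which fix a certain limit point of that branch.

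Within one component we code a tree by groups of finite sets of nodes. This device is well known from work on Scott ranks and automorphism groups; see Makkai \cite{Mak81}, Morozov \cite{Mor93}, Knight and Millar \cite{KM10}, and Turetsky \cite{Tur20}. Solecki \cite{Sol95} used trees of group elements to obtain non-Borel orbit equivalence relations from products of countable abelian groups.

\subsection{The proof}

We first state a boundedness lemma and a theorem which turns families of trees into spaces. Theorem \ref{thm_main} follows quickly from these, and their proofs occupy the rest of the section.

\subsubsection{Ranks and orbits}

Let $X$ be a Polish metric space. The group $\Iso(X)$ of surjective isometries of $X$ is Polish in the topology of pointwise convergence, and acts continuously on each $X^n$. The word \emph{orbit} refers to this action. Tuples in the same orbit are $\equiv_\alpha$-equivalent for all $\alpha$. The following converse is a uniform version of the fact behind Theorem \ref{thm_Doucha}, and we claim no novelty for it.

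\begin{lemma}\label{lem_bounded}
Let $B\subseteq X^n\times X^n$ be an analytic set which contains no pair of tuples from the same orbit. Then there is an $\alpha<\w_1$ such that $\bar a\not\equiv_\alpha\bar b$ for all $(\bar a,\bar b)\in B$.
\end{lemma}

\begin{corollary}\label{cor_bounded}
Let $X$ be a Polish metric space.
\begin{enumerate}
\item If $\bar a\equiv_\alpha\bar b$, and $\bar a$ and $\bar b$ lie in different orbits, then $r(\bar a)>\alpha$.
\item $\SR(X)\le\w_1$.
\item If the orbit equivalence relation on $X^n$ is Borel for every $n$, then $\SR(X)<\w_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply the lemma to $\{(\bar a,\bar b)\}$. For (2), the orbit $O$ of $\bar a$ is Borel \cite[15.14]{Kec95}, and applying the lemma to $\{\bar a\}\times(X^n\setminus O)$ shows that $r(\bar a)$ is countable. For (3), apply it to the complement of the orbit equivalence relation on each $X^n$.
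\end{proof}

\subsubsection{Families of trees}

A \emph{tree} is a subset of $\w^{<\w}$ which is closed under initial segments. For a tree $T$, let $T^0=T$, let $T^{\alpha+1}$ consist of the nodes of $T^\alpha$ which have a child in $T^\alpha$, and take intersections at limit stages. A node $\tau\in T^{\alpha+k}$, where $k<\w$, has an extension of length $|\tau|+k$ in $T^\alpha$.

The \emph{closure ordinal} $\cl(T)$ is the least $\alpha$ such that $T^{\alpha+1}=T^\alpha$. For $\gamma\ge\cl(T)$, the tree $T^\gamma$ consists of the nodes which lie on infinite paths of $T$. For each countable $\alpha$ there is a well-founded tree $T$ with $\emp\in T^\alpha$, for example a copy of the tree of descending sequences of ordinals below $\alpha$.

A \emph{family of trees} is a continuous map $z\mapsto T(z)$ from $2^\w$ to the set of trees, where a tree is identified with its characteristic function. The family is \emph{computable} if this map is given by a total Turing functional.

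\subsubsection{The space of a family}

\begin{theorem}\label{thm_space}
For every family of trees $T$ there is a closed and bounded set $X_T\subseteq\ell^2$, homeomorphic to the disjoint sum of $2^\w$ and $\w$, which contains $0$ and points $a$, $b$ and $y_z$ (for $z\in 2^\w$) with the following properties.
\begin{enumerate}
\item The triples $(0,y_z,a)$ and $(0,y_z,b)$ lie in the same orbit if and only if $T(z)$ is ill-founded.
\item If $\emp\in T(z)^{\w\cdot\alpha}$, then $(0,y_z,a)\equiv_\alpha(0,y_z,b)$.
\item If $\sup_z\cl(T(z))<\w_1$, then $\SR(X_T)<\w_1$.
\end{enumerate}
If the family is computable, then $X_T$ is computable, uniformly in an index for the family.
\end{theorem}

\subsubsection{The proof of Theorem \ref{thm_main}}

Fix a computable bijection $\tau\mapsto\#\tau$ from $\w^{<\w}$ to $\w$, and let
\[ T(z)=\{\s\in\w^{<\w} : z(\#\tau)=1\text{ for all }\tau\subseteq\s\}. \]
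This is a computable family in which every tree occurs. Given $\alpha<\w_1$, choose $z$ so that $T(z)$ is well-founded and $\emp\in T(z)^{\w\cdot\alpha}$. By Theorem \ref{thm_space}, the triples $(0,y_z,a)$ and $(0,y_z,b)$ of $X_T$ are $\equiv_\alpha$-equivalent and lie in different orbits. By Corollary \ref{cor_bounded}(1), $\SR(X_T)>\alpha$. Since $\alpha$ was arbitrary, Corollary \ref{cor_bounded}(2) gives $\SR(X_T)=\w_1$. The other properties of $X_T$ are listed in Theorem \ref{thm_space}. \qed

\subsection{Boundedness}

Here is the proof of Lemma \ref{lem_bounded}. Fix a dense sequence $(q_i)_{i<\w}$ in $X$. Let $P$ be the set of all pairs $(\bar a\bar c,\bar b\bar d)$, with $\bar c$ and $\bar d$ of some common finite length $k$, such that:
\begin{itemize}
\item $(\bar a,\bar b)\in B$ and $\bar a\bar c\equiv_0\bar b\bar d$;
\item $c_{2i}=q_i$ whenever $2i<k$, and $d_{2i+1}=q_i$ whenever $2i+1<k$.
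\end{itemize}
This is an analytic subset of the Polish space $\bigsqcup_k X^{n+k}\times X^{n+k}$.

An infinite chain of proper extensions in $P$ would give a distance-preserving bijection between two dense subsets of $X$ which maps $\bar a$ to $\bar b$, for some $(\bar a,\bar b)\in B$. By completeness this bijection would extend to an element of $\Iso(X)$, contrary to the hypothesis. So proper extension is a well-founded analytic relation on $P$. Its rank is therefore countable \cite[31.1]{Kec95}.

If the two tuples of an element of $P$ are $\equiv_\alpha$-equivalent, then for each $\beta<\alpha$ that element has a one-step extension in $P$ whose tuples are $\equiv_\beta$-equivalent. By induction, such an element has rank at least $\alpha$. Hence any $\alpha$ above the rank of $P$ is as required. \qed

\subsection{From trees to spaces}

For the proof of Theorem \ref{thm_space}, fix a family of trees $T$. We define a group $G$, and then a space on which $G$ acts as the full group of isometries. The letters $r,s,t$ denote binary strings, and $\s,\tau$ denote elements of $\w^{<\w}$.

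\subsubsection{The group}

Let $V_n$ be the group of finite subsets of $\w^n$ under symmetric difference, which we write as $+$. Let $\partial\colon V_{n+1}\to V_n$ be the homomorphism which takes $\{\tau\}$ to $\{\tau\rest n\}$. Thus $\s\in\partial F$ if and only if $F$ contains an odd number of children of $\s$. Let
\[ G=\prod_{s\in 2^{<\w}}V_{|s|}
\qquad\text{and}\qquad
G_s=\prod_{r\subseteq s}V_{|r|}. \]
With the product of the discrete topologies, $G$ is an abelian Polish group of exponent~$2$. Each $G_s$ is countable. For $g\in G$, or $g\in G_t$ with $t\supseteq s$, we write $g|s$ for the restriction of $g$ to an element of $G_s$.

\begin{definition}
An element $g\in G$ is \emph{coherent along} $z\in2^\w$ if for all $n$,
\[ g(z\rest n)\subseteq T(z)\quad\text{and}\quad g(z\rest n)=\partial g(z\rest(n+1)). \]
\end{definition}

If $g$ is coherent along $z$, then every member of $g(z\rest n)$ has a child in $g(z\rest(n+1))$. Hence every member of $g(z\rest n)$ lies on an infinite path of $T(z)$.

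We test coherence one bit at a time. Say that $s$ \emph{excludes} $\s$ if $\s\notin T(z)$ for all $z\supset s$. By continuity, if $\s\notin T(z)$, then every sufficiently long initial segment of $z$ excludes $\s$. If the family is computable, then exclusion is decidable, by the compactness of $2^\w$.

Fix a computable list $(\s_m,j_m)_{m\ge1}$ of the elements of $\w^{<\w}\times\{0,1\}$ in which each element appears infinitely often, and in which $|\s_m|<m$. Let $s$ have length $m\ge1$, and let $n=|\s_m|$. For $g\in G$, we set $\chi_s(g)=-1$ if either
\begin{itemize}
\item $j_m=0$ and $\s_m\in g(s\rest n)+\partial g(s\rest(n+1))$; or
\item $j_m=1$, $s$ excludes $\s_m$, and $\s_m\in g(s\rest n)$.
\end{itemize}
Otherwise we set $\chi_s(g)=1$. We also set $\chi_{\emp}(g)=1$. Each $\chi_s$ is a homomorphism from $G$ to $\{1,-1\}$. Its value depends only on $g|s$, so we also regard it as a homomorphism on $G_s$.

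\begin{lemma}\label{lem_tests}
Let $g\in G$ and $z\in2^\w$.
\begin{enumerate}
\item $g$ is coherent along $z$ if and only if $\chi_{z\rest m}(g)=1$ for all $m$.
\item If $\tau\in T(z)$, and $g(z\rest n)=\{\tau\rest n\}$ for all $n\le|\tau|$, then $\chi_{z\rest m}(g)=1$ for all $m\le|\tau|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tests with $j_m=0$ all return $1$ exactly when $g(z\rest n)=\partial g(z\rest(n+1))$ for all $n$. No node of $T(z)$ is excluded by an initial segment of $z$, while each $\s\notin T(z)$ is excluded by $z\rest m$ for some $m$ with $(\s_m,j_m)=(\s,1)$. So the tests with $j_m=1$ all return $1$ exactly when $g(z\rest n)\subseteq T(z)$ for all $n$. This proves (1).

For (2), let $1\le m\le|\tau|$ and $n=|\s_m|$. Then $n+1\le|\tau|$, so $g(z\rest n)+\partial g(z\rest(n+1))$ is empty. The only member of $g(z\rest n)$ belongs to $T(z)$, and so is not excluded by $z\rest m$.
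\end{proof}

\subsubsection{The space}

Let $I$ be the set of pairs $(r,\s)$ with $|r|=|\s|$, and let $I_s$ consist of those with $r\subseteq s$. For $i=(r,\s)$ and $g\in G$, let $g[i]=-1$ if $\s\in g(r)$, and $g[i]=1$ otherwise. We use the same notation for $u\in G_s$ and $i\in I_s$. These signs determine $u$, and $(u+v)[i]=u[i]\,v[i]$.

Fix a computable bijection $k\colon I\to\{1,2,\dots\}$, and a computable injection $s\mapsto N_s$ from $2^{<\w}$ to the rationals in $[3,4]$. We work in the real Hilbert space with the countable orthonormal basis
\[ \{e_{s,u} : s\in2^{<\w},\ u\in G_s\}\ \cup\ \{f_s : s\in2^{<\w}\}\ \cup\ \{h_i : i\in I\}. \]
For $u\in G_s$, let
\[ x_{s,u}=\rho_s\,e_{s,u}+\chi_s(u)\,f_s+\sum_{i\in I_s}2^{-k(i)}\,u[i]\,h_i, \]
where $\rho_s>0$ is chosen so that $\|x_{s,u}\|=N_s$. This choice does not depend on $u$, and $\rho_s^2\ge 9-1-\frac13$, so $\rho_s>2$. For $z\in2^\w$ and a sequence of signs $\varepsilon=(\varepsilon_m)_{m\ge1}$, let
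\[ y_{z,\varepsilon}=\sum_{m\ge1}2^{-m}\,\varepsilon_m\,f_{z\rest m}. \]
Let $C_z$ be the set of the points $y_{z,\varepsilon}$ as $\varepsilon$ varies, let $C=\bigcup_z C_z$, and let
\[ X=X_T=\{0\}\ \cup\ \{x_{s,u} : s\in2^{<\w},\ u\in G_s\}\ \cup\ C. \]

The map $(z,\varepsilon)\mapsto y_{z,\varepsilon}$ is continuous and injective, so $C$ is a Cantor set. All of its points have norm $1/\sqrt3$. The point $x_{s,u}$ is at distance greater than $2$ from every other point of $X$, because no other point has a nonzero $e_{s,u}$-coordinate. So $X$ is closed and bounded, and is the disjoint sum of $C$ and a countably infinite discrete set.

The isolated points, together with the points $y_{z,\varepsilon}$ for which $z$ is eventually $0$ and $\varepsilon$ is eventually $1$, are dense in $X$. If the family is computable, then these are uniformly computable vectors, and so $X$ is computable, uniformly in the family.

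We let $y_z$ be the point of $C_z$ all of whose signs are $1$. The group $G_{\emp}=V_0$ has two elements, $\emptyset$ and $\{\emp\}$. We let $a=x_{\emp,\emptyset}$ and $b=x_{\emp,\{\emp\}}$.

\subsubsection{The isometries}

The group $G$ acts on the Hilbert space by the orthogonal operators
\[ g\cdot e_{s,u}=e_{s,\,u+g|s},\qquad g\cdot f_s=\chi_s(g)f_s,\qquad g\cdot h_i=g[i]\,h_i. \]
The image of each basis vector depends on finitely many coordinates of $g$, so the action is continuous. We have
\begin{equation}\label{eq_action}
g\cdot x_{s,u}=x_{s,\,u+g|s}\qquad\text{and}\qquad g\cdot y_{z,\varepsilon}=y_{z,\varepsilon'},\ \text{ where }\varepsilon'_m=\varepsilon_m\,\chi_{z\rest m}(g).
\end{equation}
So $G$ acts on $X$ by isometries, and preserves each $C_z$. By Lemma \ref{lem_tests}(1), $g$ fixes a given point of $C_z$ if and only if $g$ is coherent along $z$.

\begin{proposition}\label{prop_isometries}
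Every element of $\Iso(X)$ is induced by an element of $G$.
\end{proposition}

\begin{proof}
Let $\varphi\in\Iso(X)$. It preserves $C$, which is the set of non-isolated points. It fixes $0$, which is the only isolated point within distance $1$ of $C$. Hence it preserves norms and inner products. As the numbers $N_s$ are distinct, there are maps $\varphi_s\colon G_s\to G_s$ such that $\varphi(x_{s,u})=x_{s,\varphi_s(u)}$.

Suppose that $s\subsetneq t$, $u\in G_s$ and $v\in G_t$. Then
\[ \ip{x_{s,u}}{x_{t,v}}=\sum_{i\in I_s}4^{-k(i)}\,(u+v|s)[i]. \]
Since $4^{-k}>\sum_{l>k}4^{-l}$, the value of this sum determines all of its signs, and so determines $u+v|s$. It follows that $\varphi_s(u)+\varphi_t(v)|s=u+v|s$, that is,
\[ \varphi_s(u)+u=(\varphi_t(v)+v)|s. \]
The right side does not involve $u$. So for each $s$, $\varphi_s(u)+u$ has a constant value $g_s\in G_s$, and $g_t|s=g_s$ whenever $s\subseteq t$. Let $g\in G$ satisfy $g|s=g_s$ for all $s$.

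The isometry $g^{-1}\circ\varphi$ fixes $0$ and every $x_{s,u}$. For $y\in C$ we have $\ip{y}{x_{s,u}}=\chi_s(u)\ip{y}{f_s}$, so a point of $C$ is determined by its inner products with the points $x_{s,u}$. Hence $g^{-1}\circ\varphi$ is the identity.
\end{proof}

Part (1) of Theorem \ref{thm_space} follows. By Proposition \ref{prop_isometries}, the triples $(0,y_z,a)$ and $(0,y_z,b)$ lie in the same orbit if and only if there is a $g\in G$ which is coherent along $z$ and satisfies $g(\emp)=\{\emp\}$. If there is such a $g$, then $\emp$ lies on an infinite path of $T(z)$. Conversely, if $\pi$ is an infinite path of $T(z)$, then any $g$ with $g(z\rest n)=\{\pi\rest n\}$ for all $n$ will do.

\subsubsection{The back-and-forth argument}

For part (2), fix $z\in2^\w$. Define the \emph{support} of a point of $X$ by
\[ \supp(0)=\emptyset,\qquad\supp(x_{s,u})=\{r : r\subseteq s\},\qquad\supp(y_{w,\varepsilon})=\{r : r\subset w\}. \]
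Supports are closed under initial segments, and are preserved by the action of $G$. The following facts are immediate from the definitions and \eqref{eq_action}.
\begin{enumerate}
\item[(S1)] The point $g\cdot p$ depends only on $p$ and on the restriction of $g$ to $\supp(p)$.
\item[(S2)] If $r\notin\supp(p)$, then $\ip{p}{f_r}=0$.
\item[(S3)] If $p\notin C_z$, then $\supp(p)$ contains only finitely many initial segments of $z$.
\end{enumerate}

For $g\in G$, define $\hat g\colon X\to X$ by
\[ \hat g(p)=\begin{cases}p&\text{if }p\in C_z,\\ g\cdot p&\text{if }p\notin C_z.\end{cases} \]
This map need not be an isometry. However, it preserves supports and the set $C_z$, and it is its own inverse.

\begin{definition}
Let $g\in G$ and $\tau\in T(z)$. The pair $(g,\tau)$ \emph{controls} a tuple $\bar p$ from $X$ if:
\begin{itemize}
\item $g(z\rest n)=\{\tau\rest n\}$ for all $n\le|\tau|$; and
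\item for every entry $p$ of $\bar p$, either $p\in C_z$ or $z\rest(|\tau|+1)\notin\supp(p)$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop_bf}
If $(g,\tau)$ controls $\bar p$ and $\tau\in T(z)^{\w\cdot\alpha}$, then $\bar p\equiv_\alpha\hat g(\bar p)$.
\end{proposition}

\begin{proof}
We first check that $\bar p\equiv_0\hat g(\bar p)$, by showing that $\hat g$ preserves the inner product of any two entries $p$ and $q$ of $\bar p$. This is clear if both are in $C_z$, or if neither is. Suppose that $p=y_{z,\varepsilon}$ and $q\notin C_z$. Then
\[ \ip{\hat g(p)}{\hat g(q)}=\ip{p}{g\cdot q}=\sum_{m\ge1}2^{-m}\,\varepsilon_m\,\chi_{z\rest m}(g)\,\ip{f_{z\rest m}}{q}. \]
For $m\le|\tau|$ we have $\chi_{z\rest m}(g)=1$, by Lemma \ref{lem_tests}(2). For $m>|\tau|$ we have $\ip{f_{z\rest m}}{q}=0$, by (S2). So the sum equals $\ip pq$.

We now argue by induction on $\alpha$. Let $\beta<\alpha$ and $c\in X$. By (S3), there is an $N\ge|\tau|$ such that either $c\in C_z$ or $z\rest(N+1)\notin\supp(c)$. Since $\w\cdot\beta+(N-|\tau|)<\w\cdot\alpha$, the node $\tau$ has an extension $\tau'\in T(z)^{\w\cdot\beta}$ of length $N$. Let $g_1\in G$ agree with $g$, except that
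\[ g_1(z\rest n)=\{\tau'\rest n\}\qquad\text{for }|\tau|<n\le N. \]
None of the altered coordinates is in the support of an entry of $\bar p$ outside $C_z$. By (S1), $\hat g_1(\bar p)=\hat g(\bar p)$.

Let $c'=\hat g_1(c)$, so that $\hat g_1(c')=c$. The pair $(g_1,\tau')$ controls both $\bar pc$ and $\bar pc'$. By the induction hypothesis,
\[ \bar pc\equiv_\beta\hat g(\bar p)c'\qquad\text{and}\qquad\bar pc'\equiv_\beta\hat g(\bar p)c. \]
These are the two conditions required for $\bar p\equiv_\alpha\hat g(\bar p)$.
\end{proof}

Take any $g\in G$ with $g(\emp)=\{\emp\}$. The pair $(g,\emp)$ controls $(0,y_z,a)$ provided that $\emp\in T(z)$, and $\hat g$ maps this triple to $(0,y_z,b)$. So Proposition \ref{prop_bf} gives part (2) of Theorem \ref{thm_space}.

\subsubsection{Families with bounded closure ordinals}

Part (3) is needed only in Section \ref{sec_countable}. Suppose that $\gamma<\w_1$ and that $\cl(T(z))\le\gamma$ for all $z$. By Corollary \ref{cor_bounded}(3) and Proposition \ref{prop_isometries}, it is enough to show that the action of $G$ on each $X^l$ has a Borel orbit equivalence relation. We use a theorem of Becker and Kechris \cite[7.1.2]{BK96}: the orbit equivalence relation of a continuous action of a Polish group on a Polish space is Borel if the map taking a point to its stabiliser is Borel. The latter means that for every basic open subset $W$ of the group, the set of points whose stabiliser meets $W$ is Borel.

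Let $W\subseteq G$ be given by prescribing the coordinates $g(s)$ for $|s|\le M$. For $\bar p\in X^l$, let $S$ be the union of the supports of the entries of $\bar p$ outside $C$, and let $Z$ be the set of $z$ such that some entry of $\bar p$ is in $C_z$. Both sets are finite. The stabiliser of $\bar p$ consists of the $g\in G$ which take the value $\emptyset$ on $S$ and are coherent along every $z\in Z$.

Let $N\ge M$ be least such that every string in $S$ has length at most $N$, and the strings $z\rest N$ for $z\in Z$ are distinct. We claim that the stabiliser of $\bar p$ meets $W$ if and only if there is a $g_0\in\prod_{|s|\le N}V_{|s|}$ such that:
\begin{itemize}
\item $g_0$ has the coordinates prescribed by $W$, and takes the value $\emptyset$ on $S$;
\item $g_0(z\rest n)=\partial g_0(z\rest(n+1))$ for all $z\in Z$ and $n<N$; and
\item $g_0(z\rest N)\subseteq T(z)^\gamma$ for all $z\in Z$.
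\end{itemize}
If $g\in W$ stabilises $\bar p$, then its restriction has these properties, because $T(z)^\gamma$ is the set of nodes on infinite paths of $T(z)$. Conversely, let $g_0$ be given. For each $z\in Z$, choose one infinite path of $T(z)$ through each member of $g_0(z\rest N)$. For $n>N$, let $g(z\rest n)$ be the set of initial segments of length $n$ of the chosen paths. These assignments do not conflict, by the choice of $N$. Any $g\in G$ which extends them and $g_0$ is in $W$ and stabilises $\bar p$.

By induction on the countable ordinal $\gamma$, the set $\{z : \s\in T(z)^\gamma\}$ is Borel for each $\s$. Also, $N$ is a Borel function of $\bar p$, and there are only countably many candidates for $g_0$. So the condition in the claim is Borel in $\bar p$. This finishes the proof of Theorem \ref{thm_space}. \qed

\section{A connected space}\label{sec_connected}

The space of Theorem \ref{thm_main} is totally disconnected. This is not an essential feature.

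\begin{theorem}\label{thm_connected}
There is a computable, closed and contractible subset of $\ell^2$ whose Scott rank is $\w_1$.
\end{theorem}

\begin{proof}
Let $X=X_T$ be the space from the proof of Theorem \ref{thm_main}, and let
\[ K=\{\lambda x : x\in X,\ 0\le\lambda\le1\}. \]
This set is star-shaped, and hence contractible. Taking rational multiples of a computable dense sequence of $X$ shows that $K$ is computable. To see that it is closed, suppose that $\lambda_nx_n\to v\ne0$, where $x_n\in X$ and $\lambda_n\in[0,1]$. Since $X$ is bounded, we may pass to a subsequence on which $\lambda_n\to\lambda>0$. Then $x_n\to v/\lambda$, so $v/\lambda\in X$ and $v\in K$.

If $(0,p_1,\dots,p_n)\equiv_\alpha(0,q_1,\dots,q_n)$ in $X$, then for all $\lambda_1,\dots,\lambda_n\in[0,1]$,
\[ (0,\lambda_1p_1,\dots,\lambda_np_n)\equiv_\alpha(0,\lambda_1q_1,\dots,\lambda_nq_n)\quad\text{in }K. \]
For $\alpha=0$ this holds because $\ip{p_i}{p_j}=\ip{q_i}{q_j}$ for all $i$ and $j$. For the inductive step, we answer a point $\lambda c$ of $K$ with $\lambda c'$, where $c'$ is an answer to $c$ in $X$.

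Now suppose that $\varphi\in\Iso(K)$ fixes $0$. Then $\varphi$ preserves inner products, and so, for each scalar $\lambda$, we have $p=\lambda q$ if and only if $\varphi(p)=\lambda\varphi(q)$. No two distinct nonzero points of $X$ are positive multiples of each other: the points of $C$ have equal norms, and only $x_{s,u}$ has a nonzero $e_{s,u}$-coordinate. So $X\setminus\{0\}$ is the set of points of $K$ which are not of the form $\lambda q$ with $q\in K$ and $0\le\lambda<1$. It follows that $\varphi$ restricts to an element of $\Iso(X)$.

Thus, if $T(z)$ is well-founded and $\emp\in T(z)^{\w\cdot\alpha}$, then $(0,y_z,a)$ and $(0,y_z,b)$ are $\equiv_\alpha$-equivalent in $K$ and lie in different orbits of $\Iso(K)$. By Corollary \ref{cor_bounded}, $\SR(K)=\w_1$.
\end{proof}

Local compactness was lost in passing from $X$ to $K$, and this is unavoidable.

\begin{proposition}
Let $X$ be a Polish metric space. If $\Iso(X)$ is locally compact, and in particular if $X$ is connected and locally compact, then $\SR(X)<\w_1$.
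\end{proposition}

\begin{proof}
A locally compact Polish group is a countable union of compact sets. For compact $Q\subseteq\Iso(X)$, the set $\{(\bar a,\varphi(\bar a)) : \bar a\in X^n,\ \varphi\in Q\}$ is closed. So the orbit equivalence relations are $F_\sigma$, and Corollary \ref{cor_bounded}(3) applies. The isometry group of a connected, locally compact metric space is locally compact, by the theorem of van Dantzig and van der Waerden \cite{vDvdW}.
\end{proof}

\section{Large countable ranks}\label{sec_countable}

By Chan's theorem, a computable space which is proper or rigid has Scott rank at most $\w_1^{\textup{CK}}+1$. One might hope that for a general computable space, the only alternative to this bound is rank $\w_1$. That is not the case. Let $\delta^1_2$ be the least ordinal which is not the order type of a $\Delta^1_2$ well-ordering of a subset of $\w$.

\begin{theorem}\label{thm_countable}\
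\begin{enumerate}
\item For every $\delta<\delta^1_2$ there is a computable, locally compact Polish metric space $X$ with $\delta<\SR(X)<\w_1$.
\item For every $\Sigma^1_2$ set $A\subseteq\w$ there are uniformly computable, locally compact Polish metric spaces $X_n$ such that $\SR(X_n)<\w_1$ if and only if $n\in A$.
\end{enumerate}
\end{theorem}

The same ordinal appears in the work of Marker \cite{Mar90} and Harrison-Trainor \cite{HT18} on bounds for Scott ranks in classes of countable structures. The idea of controlling ranks by the well-founded parts of a class of linear orderings also comes from that work. Theorem \ref{thm_space} lets us place a whole class inside a single space.

Let $\KP$ be Kripke--Platek set theory with the axiom of infinity. We use the following standard facts; see \cite[Chapters II and V]{Bar75}.
\begin{enumerate}
\item[(F1)] If an ordinal $\gamma$ is in the well-founded part of a model of $\KP$, then so is $L_\gamma$. Here the well-founded part is identified with a transitive set.
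\item[(F2)] Every $\delta<\delta^1_2$ is the unique solution in $L$ of a $\Sigma_1$ formula without parameters.
\item[(F3)] For every $\Sigma^1_2$ set $A\subseteq\w$ there is a computable sequence of $\Sigma_1$ sentences $\theta_n$ such that $n\in A$ if and only if $L\models\theta_n$.
\end{enumerate}

\begin{proposition}\label{prop_sentence}
From a $\Sigma_1$ sentence $\theta$ of set theory we can effectively obtain a computable, locally compact Polish metric space $X_\theta$ such that:
\begin{enumerate}
\item if $L\models\theta$, then $\SR(X_\theta)<\w_1$; and
\item if $\alpha$ is countable and $L_\alpha\models\KP+\neg\theta$, then $\SR(X_\theta)>\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Add constants $c_0,c_1,\dots$ to the language of set theory, and view each $z\in2^\w$ as a set of sentences of the expanded language. Let $H$ be the set of $z$ which are complete, consistent extensions of $\KP+\neg\theta$ in which every existential sentence is witnessed by a constant. These are the elementary diagrams of models of $\KP+\neg\theta$ in which every element is named. The set $H$ is $\Pi^0_2$, so there is a total computable predicate $R$ such that $z\in H$ if and only if $\forall i\,\exists k\,R(z,i,k)$.

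Coding pairs by numbers, let $T(z)$ consist of the sequences
\[ \big\langle(l_0,k_0),\dots,(l_{n-1},k_{n-1})\big\rangle \]
such that:
\begin{itemize}
\item for $i<n$, $R(z,i,k_i)$ holds, and $z$ contains the sentence ``$c_{l_i}$ is an ordinal'';
\item for $i+1<n$, $z$ contains the sentence $c_{l_{i+1}}\in c_{l_i}$.
\end{itemize}
This is a computable family of trees, uniformly in $\theta$. Let $X_\theta=X_T$.

If $z\notin H$, then $T(z)$ has finite height, so $\cl(T(z))$ is finite. Suppose that $z\in H$, and let $\beta$ be the order type of the well-founded part of the ordinals of the model described by $z$. If the last entry of a node of $T(z)$ names an ordinal $\xi<\beta$, then by induction on $\xi$, the node is in $T(z)^\xi\setminus T(z)^{\xi+1}$. Every other nonempty node lies on an infinite path. Hence $\cl(T(z))\le\beta+1$ and $\emp\in T(z)^\beta$.

If $L\models\theta$, then by condensation $L_\gamma\models\theta$ for some countable $\gamma$. By (F1) and the upward persistence of $\Sigma_1$ sentences, no model of $\KP+\neg\theta$ has $\gamma$ in its well-founded part. So $\beta\le\gamma$ for every $z\in H$, and (1) follows from Theorem \ref{thm_space}(3).

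For (2), let $z\in H$ describe $L_\alpha$. Then $T(z)$ is well-founded and $\emp\in T(z)^\alpha$. Since $\alpha$ is admissible and greater than $\w$, we have $\w\cdot\alpha=\alpha$. Parts (1) and (2) of Theorem \ref{thm_space}, together with Corollary \ref{cor_bounded}(1), give $\SR(X_\theta)>\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_countable}]
For (1), we may assume that $\delta\ge\w$. Let $\psi(x)$ define $\delta$ as in (F2). Let $\theta$ be a $\Sigma_1$ sentence which says that there is a transitive model of $\KP+\exists x\,\psi(x)$. This sentence holds in $L$.

Let $\alpha$ be the least admissible ordinal above $\delta$. Suppose that $L_\alpha$ contained a transitive model of $\KP+\exists x\,\psi(x)$. By persistence, the witness for $\psi$ in that model would be $\delta$. The height of the model would then be an admissible ordinal strictly between $\delta$ and $\alpha$, which is impossible. So $L_\alpha\models\KP+\neg\theta$, and Proposition \ref{prop_sentence} gives $\delta<\SR(X_\theta)<\w_1$.

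For (2), take $\theta_n$ as in (F3), and let $X_n=X_{\theta_n}$. If $n\in A$, then $\SR(X_n)<\w_1$. If $n\notin A$, then $L_\alpha\models\KP+\neg\theta_n$ for every countable admissible $\alpha>\w$, and so $\SR(X_n)=\w_1$.
\end{proof}

\end{document}
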